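# Large weak solutions of the FENE dumbbell model are asymptotically Newtonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time behaviour of finite-entropy weak solutions of the FENE dumbbell model in $\mathbb R^2$ and $\mathbb R^3$, with no smallness, smoothness or co-rotation assumption. The velocity is compared with a heat flow that has an explicit enhanced viscosity and an explicit corrected initial datum. The two have the same algebraic decay rates up to the Navier–Stokes threshold $t^{-(d+2)/4}$. We also find the profile at this threshold, the profile of the polymer density, and the leading term of its entropy. In two dimensions the results hold for every weak solution. In three dimensions they require an energy inequality, and for the physical drag we construct large solutions that satisfy it.

## 1. Introduction

Let $d\in\{2,3\}$ and $\nu,k>0$, and let $B$ be the unit ball of $\mathbb R^d$. Put $U(R)=-k\log(1-|R|^2)$ and $M=e^{-U}/\int_Be^{-U}$. We study, for $x\in\mathbb R^d$ and $R\in B$,

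$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla\pi=\operatorname{div}\tau,\qquad \operatorname{div}u=0,\\
&\partial_t\psi+u\cdot\nabla\psi=\operatorname{div}_R\big(-\sigma(u)R\,\psi+M\nabla_R(\psi/M)\big),\\
&\tau=\int_BR\otimes\nabla U\,\psi\,dR-\mathrm{Id},
\end{aligned}\tag{1.1}
$$

with zero flux through $\partial B$. The drag is
$$\sigma(u)=W(u)+aD(u),\qquad 0\le a\le1,$$
where $D(u)$ and $W(u)$ are the symmetric and antisymmetric parts of $\nabla u=(\partial_ju_i)$. The co-rotation model is $a=0$, and the physical model is $a=1$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^d)$, and $\mathbb P$ for the Leray projector. With $f=\psi/M$, set
$$
h=\int_B\psi\log f\,dR,\qquad i=4\int_B|\nabla_R\sqrt f|^2M\,dR,\qquad A=\int_BR\otimes R\,(\psi-M)\,dR,
$$
and $H=\int h\,dx$, $I=\int i\,dx$. Our standing assumptions on the data are

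$$
u_0\in L^2,\quad \operatorname{div}u_0=0,\quad \psi_0\ge0,\quad \int_B\psi_0\,dR=1,\quad H(0)<\infty. \tag{1.2}
$$

### 1.1. Previous results

Global weak solutions were constructed by Lions and Masmoudi [LM] for $a=0$, and by Masmoudi [M] for $a=1$. Write $\|\psi\|_{\mathcal L^p}^p=\int_B|\psi/M|^pM\,dR$.

*Co-rotation, large data.* After the work of Schonbek [S2] and their own paper [LY1], Luo and Yin [LY2] obtained $\|u(t)\|\le C(1+t)^{-1/2}$ for $d=2$. They assume
$$u_0\in L^2\cap\dot B^0_{1,1},\qquad \psi_0-M\in L^2_x\mathcal L^2\cap L^1_x\mathcal L^p,\quad pk>1.$$
For $d=3$ the rate $t^{-3/4}$ is stated in [LY1]; see Example 6.2.

*Physical drag, small smooth data.* Following He and Zhang [HZ], Luo, Luo and Yin [LLY] proved $\|u\|=O(t^{-d/4})$ and $\|\psi-M\|_{L^2_x\mathcal L^2}=O(t^{-d/4-1/2})$. Their data are integrable in $x$ and small in $H^s$, $s>1+d/2$.

*Related models.* The co-rotation Hookean model is treated in [DLY]. For Oldroyd-B fluids, Hieber, Nguyen, Niche and Perusato [HNNP] prove decay of large co-rotational weak solutions. They also prove two-sided rates and almost Newtonian behaviour for small strong solutions. A decay characterization in critical spaces is given in [CFLW].

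To our knowledge, no decay rate was known for general large weak solutions of (1.1) with $a>0$.

### 1.2. Results

A *weak solution* is a pair $(u,\psi)$ with the following properties.

- $u\in C_w([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$, $u(0)=u_0$, and the first line of (1.1) holds in distributions.
- $\psi\ge0$, $\int_B\psi\,dR=1$, $H\in L^\infty_{\rm loc}[0,\infty)$ and $I\in L^1_{\rm loc}[0,\infty)$.
- For each $g\in C^1(\bar B)$, in distributions and with initial value $\int_Bg\psi_0\,dR$,

$$
(\partial_t+u\cdot\nabla)\int_Bg\psi\,dR=\int_B\nabla g\cdot b\,\psi\,dR,\qquad b:=\sigma(u)R-\nabla_R\log f. \tag{1.3}
$$

This is the class of [M]. It contains the class used in [LY2] (Remark 2.3). Put
$$K(t)=\tfrac12\|u(t)\|^2+\int_0^t\big(\nu\|\nabla u\|^2+\langle\tau,\nabla u\rangle\big)\,ds .$$
We call a weak solution *admissible* if, for some $C$,

$$
K(t)\le K(s)+Ce^{-s}\qquad\text{for a.e. }s>0\text{ and all }t\ge s. \tag{1.4}
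$$

The case $C=0$ is Leray's strong energy inequality. **If $d=2$, every weak solution is admissible.** Indeed, $\tau\in L^2_{\rm loc}L^2$ by Lemma 2.1, so $\partial_tu\in L^2_{\rm loc}H^{-1}$ by Ladyzhenskaya's inequality, and $K$ is constant.

A beta integral gives
$$c_2:=\int_BR_1^2M=\frac1{2k+d+2},\qquad c_4:=\int_BR_1^2R_2^2M=\frac{c_2}{2k+d+4}.$$
With $A_0=A|_{t=0}$, define

$$
\mu=\nu+\frac{a\,c_2}{2},\qquad v(t)=e^{\mu t\Delta}\Big(u_0+\tfrac12\mathbb P\operatorname{div}A_0\Big). \tag{1.5}
$$

All asymptotic notation refers to $t\to\infty$. Constants may depend on the solution.

**Theorem 1.** *Let $d\in\{2,3\}$ and $a\in[0,1]$. Let $(u,\psi)$ be an admissible weak solution with data satisfying (1.2).*

**(i)** *We have $\|u(t)\|\to0$ and $H(t)=o(1/t)$. If $a=0$, then $H(t)\le e^{-4kt}H(0)$.*

**(ii)** *For $0<\alpha\le1+d/2$,*
$$\|u(t)\|^2=O(t^{-\alpha})\iff\|v(t)\|^2=O(t^{-\alpha}). \tag{1.6}$$
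*If these bounds hold, then $H(t)=O(t^{-1-\alpha})$ and $\|u(t)-v(t)\|=O(\varepsilon_\alpha(t))$, where*
$$
\varepsilon_\alpha(t)=t^{-\frac{d+2}4}\times\begin{cases}t^{1-\alpha},&\alpha<1,\\ \log t,&\alpha=1,\\ 1,&\alpha>1.\end{cases}
$$

**(iii)** *Let $0<\alpha<1+d/2$. If the bounds in (1.6) hold, then*
$$
\Big\|\psi-M\Big(1+\frac a2R\cdot D(v)R\Big)\Big\|_{L^2_xL^1_R}=o\big(t^{-\frac{1+\alpha}2}\big),\qquad
H(t)=\frac{a^2c_4}8\|\nabla v(t)\|^2+o(t^{-1-\alpha}).
$$
*Moreover, $\|u\|^2\asymp t^{-\alpha}$ if and only if $\|v\|^2\asymp t^{-\alpha}$. In that case $H\asymp t^{-1-\alpha}$ whenever $a>0$.*

**(iv)** *If the bounds in (1.6) hold for some $\alpha>1$, then*
$$\big\|u(t)-v(t)-\mathbb P\operatorname{div}(G_{\mu t}\Lambda)\big\|=o\big(t^{-\frac{d+2}4}\big).$$
*Here $G_t$ is the heat kernel and $\Lambda$ is the absolutely convergent integral*
$$\Lambda=\int_0^\infty\!\!\int_{\mathbb R^d}\Big(\tfrac12\big(\sigma(u)A+A\sigma(u)^T\big)-u\otimes u\Big)\,dx\,dt .$$

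Suppose that $\|v\|=o(t^{-(d+2)/4})$. By (iv), $t^{(d+2)/4}\|u(t)\|$ then converges, and the limit is zero exactly when $\Lambda$ is a multiple of the identity. For $a=0$ and $\psi\equiv M$ this is the Navier–Stokes criterion of [MS]. The examples there show that the range of $\alpha$ in (ii) cannot be enlarged in general.

**Corollary 2.** *Let $(u,\psi)$ be as in Theorem 1.*

**(a)** *Suppose $u_0\in L^1$. If $d=3$, suppose also that $A_0\in L^{3/2}$. Then*
$$\|u(t)\|=o(t^{-d/4}),\qquad H(t)=o(t^{-1-d/2}).$$

**(b)** *If $(1+|x|)u_0\in L^1$ and $A_0\in L^1$, then $\|u(t)\|=O(t^{-(d+2)/4})$ and $H(t)=O(t^{-2-d/2})$.*

For $d=2$, part (a) already strengthens the main theorem of [LY2]. It removes the co-rotation assumption, weakens $\dot B^0_{1,1}$ to $L^1$, requires only finite entropy of $\psi_0$, and improves $O(t^{-1/2})$ to $o(t^{-1/2})$. It also gives the velocity decay of [LLY] without smallness or smoothness.

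In three dimensions, [M] provides the energy inequality only from time $0$, so we supply the following existence result.

**Theorem 3.** *Let $d=3$ and $a=1$. Assume (1.2) and Masmoudi's condition*
$$\int\frac{Q_0}{1+\sqrt{Q_0}}\,dx<\infty,\qquad Q_0=\int_B\psi_0\log^2(\psi_0/M)\,dR. \tag{1.7}$$
*Then an admissible weak solution exists.*

We do not claim that every three-dimensional weak solution is admissible, and we prove no existence result for $a<1$.

### 1.3. Method and credit

For the Navier–Stokes equations, the velocity statements in (ii) are Wiegner's theorem [W] and its converse by Skalák [Sk]. Part (iv) corresponds to the expansion in [FM]. We use a discrete form of Schonbek's Fourier splitting [S1].

The use of logarithmic Sobolev inequalities for dumbbell models follows [JLLO]. The second-moment identity in Section 3 is the classical Giesekus form of the stress [BCAH]. Yao and Yu [YY] use this identity, and the cross term $\langle A,D(u)\rangle$, for small smooth solutions of an Euler–FENE system.

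The main new step is Proposition 4.1. We measure the entropy relative to a local equilibrium determined by the *low frequencies* of $u$. This gives two higher-order Lyapunov functionals that are finite for weak solutions. They replace the $H^s$ estimates of the small-data theory.

## 2. The entropy identity

We use two standard inequalities for probability densities $\rho$ and $\gamma=e^{-V}$ on $B$, where $\nabla^2V\ge\beta>0$. They are Pinsker's inequality and the Bakry–Émery logarithmic Sobolev inequality (see [BL] for convex domains):

$$
\tfrac12\|\rho-\gamma\|_{L^1}^2\le\int_B\rho\log\frac\rho\gamma\le\frac1{2\beta}\int_B\Big|\nabla\log\frac\rho\gamma\Big|^2\rho. \tag{2.1}
$$

Since $\nabla^2U\ge2k$, they give

$$|A|^2\le2h,\qquad 4k\,h\le i. \tag{2.2}$$

**Lemma 2.1.** *Wherever $i<\infty$, we have $\tau=\int_BR\otimes\nabla_R\log f\;\psi\,dR$. Hence $|\tau|^2\le i$.*

*Proof.* By Cauchy–Schwarz, $\int|\nabla_Rf|M\le i^{1/2}$. Integrate by parts against the compactly supported Lipschitz function $M_\epsilon=(M-\epsilon)_+$:
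$$\int_BR\otimes\nabla_Rf\,M_\epsilon=\int_{\{M>\epsilon\}}R\otimes\nabla U\,\psi-\mathrm{Id}\int_BfM_\epsilon .$$
Taking traces and using monotone convergence shows that $|R\otimes\nabla U|\psi=(R\cdot\nabla U)\psi$ is integrable. Now let $\epsilon\to0$. ∎

Note that $\tau$ is symmetric, because $U$ is radial. We use the following two published facts.

**Transport [DL].** A divergence-free field $u\in L^2_{\rm loc}H^1$ has a measure-preserving, essentially invertible flow $X(t,y)$. Suppose $m\in L^\infty_{\rm loc}L^2$ solves $\partial_tm+u\cdot\nabla m=n\in L^1_{\rm loc}L^2$ with datum $m_0$. Then, almost everywhere,
$$m(t,X(t,y))=m_0(y)+\int_0^tn(s,X(s,y))\,ds.$$

**Chain rule [AGS, §§8.3, 9.4, 10.1.2, Corollary 2.4.10, Theorem 10.4.9].** Let $\theta(s)=s$, or let $\theta=\theta_n$, where $\theta_n(s)=\int_0^{s_+}2\min(r,n)\,dr$. Let $(\rho_t)_{0\le t\le t_1}$ be a narrowly continuous curve of probability measures on $\bar B$. Suppose that $\partial_t\rho+\operatorname{div}_R(b\rho)=0$ in $(0,t_1)\times\mathbb R^d$ and
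$$\int_0^{t_1}\Big(\int|b|^2\rho_t+i(\rho_t)\Big)dt<\infty.$$
Then $\rho_t=f_tM$ for every $t$, the function $\int\theta(\log f_t)\rho_t$ is absolutely continuous on $[0,t_1]$, and

$$
\frac d{dt}\int_B\theta(\log f)\,\rho=\int_B(\theta'+\theta'')(\log f)\;\nabla_R\log f\cdot b\;\rho . \tag{2.3}
$$

The functionals here are geodesically convex because $M$ is log-concave and $\theta$ is convex and nondecreasing. Their slopes are bounded by $Ci^{1/2}$.

**Proposition 2.2.** *After modification of $\psi$ on a null set of times, every weak solution has the following properties. The function $A$ is weakly continuous in $L^2$, the function $H$ is locally absolutely continuous on $[0,\infty)$, and*

$$H'+I=a\langle\tau,\nabla u\rangle. \tag{2.4}$$

*Proof.* We have $\int_B|b|^2\psi\le2|\nabla u|^2+2i$, so the right side of (1.3) lies in $L^2_{\rm loc}L^2$. By (2.1), $\int_Bg(\psi-M)\,dR\in L^\infty_{\rm loc}L^2$.

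Apply the transport formula for $g$ in a countable dense subset of $C^1(\bar B)$. For a.e. $y$, the curve $t\mapsto\psi(t,X(t,y),\cdot)$ then has a narrowly continuous representative that starts at $\psi_0(y,\cdot)$. It solves the continuity equation with velocity $b(t,X(t,y),\cdot)$. By Fubini's theorem it satisfies the hypotheses of the chain rule.

We use these representatives to define $\psi(t)$ for all $t$. Then $A(t,X(t,\cdot))$ is continuous in $L^2$, so $A$ is weakly continuous. Along a.e. trajectory, (2.3) and Lemma 2.1 give

$$\frac{d}{dt}h=\int_Bb\cdot\nabla_R\log f\;\psi\,dR=a\,\tau:\nabla u-i. \tag{2.5}$$

Integrate in $t$ and $y$. ∎

**Remark 2.3.** In [LY2], $a=0$, $\psi-M\in L^\infty_tL^2_x\mathcal L^2$ and $\nabla_Rf\in L^2(M\,dR\,dx\,dt)$. Such solutions belong to our class. First, $H\le\|\psi-M\|^2_{L^2_x\mathcal L^2}$. Next, $M$ solves (1.3) when $a=0$, and therefore so does $\psi_\delta=(1-\delta)\psi+\delta M$. Its Fisher information is at most $\delta^{-1}\iint|\nabla_Rf|^2M$. The proof of Proposition 2.2 does not use the momentum equation, so it gives $\int_0^\infty I[\psi_\delta]\,dt\le H(0)$. Fatou's lemma yields $I\in L^1(0,\infty)$.

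## 3. The effective heat equation and the free energy

Write $\sigma=\sigma(u)$. Taking $g=R\otimes R$ in (1.3) gives
$$\partial_tA+\partial_j(u_jA)=2ac_2D(u)+\sigma A+A\sigma^T-2\tau .$$
Solve this for $\tau$, substitute into the momentum equation, and use $\operatorname{div}D(u)=\frac12\Delta u$. The field $w=u+\frac12\mathbb P\operatorname{div}A$ then satisfies
$$
\partial_tw-\mu\Delta w=-\tfrac\mu2\Delta\mathbb P\operatorname{div}A+\mathbb P\operatorname{div}F,
$$
where
$$F=-u\otimes u+\tfrac12(\sigma A+A\sigma^T)-\tfrac12\partial_j(u_jA).$$
The forcing belongs to $L^1_{\rm loc}H^{-4}$. Hence, for every $t$,

$$
u-v=-\tfrac12\mathbb P\operatorname{div}A(t)-\tfrac\mu2\int_0^te^{\mu(t-s)\Delta}\Delta\mathbb P\operatorname{div}A\,ds+\int_0^te^{\mu(t-s)\Delta}\mathbb P\operatorname{div}F\,ds. \tag{3.1}
$$

Let $\hat g(\xi)=\int e^{-\mathrm ix\cdot\xi}g\,dx$, and let $P_r$ be the Fourier projection onto $\{|\xi|\le r\}$. For $|\xi|\le1$,
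$$|\hat F(s,\xi)|\le Cq(s),\qquad q:=\|u\|^2+\|\nabla u\|\|A\|+\|u\|\|A\|.$$
With $Z(t)=\int_0^t\|A\|\,ds$, it follows that for $r\le1$,

$$
\|P_r(u-v)(t)\|\le C\Big(r\|A(t)\|+r^3Z(t)+r^{1+d/2}\int_0^tq\,ds\Big). \tag{3.2}
$$

From here to the end of Section 5 the solution is admissible. Set $\lambda=1/a$ if $a>0$, and $\lambda=1/\nu$ if $a=0$. Define
$$E_0=\tfrac12\|u\|^2+\lambda H,\qquad\mathcal D_0=\nu\|\nabla u\|^2+\lambda I.$$
By (2.4), $E_0-K$ is locally absolutely continuous, with derivative $-\mathcal D_0+(\lambda a-1)\langle\tau,\nabla u\rangle$. The last term vanishes if $a>0$. If $a=0$, it is at most $\frac12\mathcal D_0$ by Lemma 2.1. Thus (1.4) gives the case $m=0$, $t_0=0$ of

$$
E_m(t)+\tfrac14\int_s^t\mathcal D_m\le E_m(s)+Ce^{-s}\qquad\text{for a.e. }s\ge t_0\text{ and all }t\ge s. \tag{3.3}
$$

In particular, $E_0$ is bounded and $\mathcal D_0\in L^1(0,\infty)$.

Put $\bar E_m(t)=\sup_{s\ge t}E_m(s)$. Any nonnegative pair satisfying (3.3) also satisfies, for $t>2t_0$,

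$$
\bar E_m(t)\le\frac2t\int_{t/2}^tE_m\,ds+Ce^{-t/2},\qquad\int_t^\infty\mathcal D_m\,ds\le4\bar E_m(t)+Ce^{-t}. \tag{3.4}
$$

The first bound follows by averaging (3.3) in $s$. The second follows by letting $s\downarrow t$ through the allowed times.

Finally, Plancherel's theorem and (2.2) give

$$E_0\le\tfrac12\|P_ru\|^2+Cr^{-2}\mathcal D_0\qquad(0<r\le1). \tag{3.5}$$

**Lemma 3.1.** $E_0(t)\to0$.

*Proof.* Use $\|u\cdot\nabla u\|_{L^1}\le\|u\|\|\nabla u\|$ and $\|A\|\le C\mathcal D_0^{1/2}$. For $|\xi|\le1$ these give $|\widehat{\operatorname{div}F}|\le C\mathcal D_0^{1/2}$. Take $r=t^{-1/2}$ in (3.1). Since $d\ge2$ and $\mathcal D_0\in L^1$,
$$\|P_ru(t)\|\le\|v(t)\|+Ct^{-1/2}\Big(1+\int_0^t\mathcal D_0^{1/2}ds\Big)\longrightarrow0 .$$
Here $\|v(t)\|\to0$ because $v(1)\in L^2$.

Choose times $s_n\to\infty$, allowed in (3.3), with $s_n\mathcal D_0(s_n)\to0$. By (3.5), $E_0(s_n)\to0$. Now apply (3.3). ∎

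## 4. Two modulated free energies

For a traceless symmetric matrix $S$, define
$$
\Phi(S)=\log\int_Be^{R\cdot SR}M\,dR,\qquad M_S=e^{R\cdot SR-\Phi(S)}M,\qquad\mathcal A(S)=\int_BR\otimes R\,(M_S-M)\,dR .
$$
The map $\mathcal A$ is smooth and globally Lipschitz, with $\mathcal A(0)=0$. For traceless $S'$ we have $d\Phi(S)[S']=S':\mathcal A(S)$.

In an eigenbasis of $S$, the density $M_S$ is even in each coordinate, so $\mathcal A(S)$ is diagonal. Hence $S\mathcal A(S)$ is symmetric.

Isotropy gives $\int(R\cdot SR)M=0$ and $\int(R\cdot SR)^2M=2c_4|S|^2$. Therefore, for bounded $S$,

$$
\begin{gathered}
\Phi(S)=c_4|S|^2+O(|S|^3),\qquad S:\mathcal A(S)=2c_4|S|^2+O(|S|^3),\\
\|M_S-M(1+R\cdot SR)\|_{L^1(B)}=O(|S|^2).
\end{gathered}\tag{4.1}
$$

Let $\kappa\in(0,1]$ be a constant to be chosen. Set
$$\ell=P_\kappa u,\qquad z=u-\ell,\qquad S=\tfrac a2D(\ell),\qquad A_*=\mathcal A(S),\qquad p=\nabla_R\log f-2SR,$$
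and

$$
H_*=\iint\psi\log\frac\psi{M_S}=H-\langle S,A\rangle+\int\Phi(S)\,dx,\qquad I_*=\iint|p|^2\psi . \tag{4.2}
$$

By Bernstein's inequality and Lemma 3.1, $\|S\|_{L^\infty}\le C\|u\|\to0$. We consider only times so large that $|S|\le k/2$. Then $U-R\cdot SR$ has Hessian at least $k$, and (2.1) gives

$$\|A-A_*\|^2\le\|\psi-M_S\|^2_{L^2_xL^1_R}\le2H_*\le I_*/k. \tag{4.3}$$

For $m=1,2$ define
$$
E_m=\frac1{2\kappa}\|\nabla^m\ell\|^2+\frac12\|z\|^2+\lambda H_*,\qquad
\mathcal D_m=\frac\mu\kappa\|\nabla^{m+1}\ell\|^2+\nu\|\nabla z\|^2+\lambda I_* .
$$

**Proposition 4.1.** *There are $\kappa$ and $t_0$ such that (3.3) holds for $m=1$ and $m=2$.*

*Proof.* By (1.4), it suffices to show that $E_m-K$ is locally absolutely continuous and that $(E_m-K)'\le-\frac14\mathcal D_m$ for a.e. large $t$.

**Step 1: the velocity.** Let $T=\int_Bp\otimes R\,\psi\,dR$. Then $\|T\|^2\le I_*$, and Lemma 2.1 gives

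$$\tau=T+2c_2S+2SA. \tag{4.4}$$

Since $\operatorname{div}(2c_2S)=(\mu-\nu)\Delta\ell$, the momentum equation yields

$$
\partial_t\ell-\mu\Delta\ell=P_\kappa\mathbb P\operatorname{div}T+N,\qquad N=P_\kappa\mathbb P\operatorname{div}(2SA-u\otimes u). \tag{4.5}
$$

In particular, $\ell$ is locally $H^1$ in time with values in every $H^j$. From (4.5),

$$
\tfrac12\tfrac d{dt}\|\nabla^m\ell\|^2+\mu\|\nabla^{m+1}\ell\|^2\le\|\nabla^{m+1}\ell\|\big(\kappa^mI_*^{1/2}+\|\nabla^{m-1}N\|\big), \tag{4.6}
$$

$$\|\partial_tS\|\le\mu\|\nabla^3\ell\|+\kappa^2I_*^{1/2}+\|\nabla N\|. \tag{4.7}$$

Test the momentum equation with $\ell$. Using $\|z\|^2=\|u\|^2-\|\ell\|^2$ and $\langle u\cdot\nabla\ell,\ell\rangle=0$, we find that $\frac12\|z\|^2-K$ is locally absolutely continuous, with

$$
\big(\tfrac12\|z\|^2-K\big)'+\nu\|\nabla z\|^2=-\langle\tau,\nabla z\rangle-\langle u\cdot\nabla\ell,z\rangle. \tag{4.8}
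$$

**Step 2: the entropy.** Let $\dot S=\partial_tS+u\cdot\nabla S$. The moment equation gives $\partial_tA\in L^2_{\rm loc}H^{-1}$. Hence the three terms defining $H_*$ in (4.2) are locally absolutely continuous, and
$$
H'=\iint b\cdot\nabla_R\log f\,\psi,\qquad
\langle S,A\rangle'=\langle\dot S,A\rangle+\iint b\cdot2SR\,\psi,\qquad
\Big(\int\Phi(S)\Big)'=\langle\dot S,A_*\rangle .
$$
The last identity uses $\int u\cdot\nabla\Phi(S)\,dx=0$. Now $b=(\sigma(u)-2S)R-p$ and $\sigma(u)-2S=\sigma(z)+W(\ell)$. Therefore
$$H_*'+I_*=\langle\sigma(z)+W(\ell),T\rangle-\langle\dot S,A-A_*\rangle .$$

Insert (4.4). We have $\langle\sigma(z),S\rangle=0$, because the Fourier supports are disjoint. Also, $W(\ell)$ is pointwise orthogonal to the symmetric matrices $\tau$, $S$ and $SA_*$. Thus

$$
H_*'+I_*=a\langle\tau,\nabla z\rangle-2\langle\sigma(z),SA\rangle-2\langle W(\ell),S(A-A_*)\rangle-\langle\dot S,A-A_*\rangle. \tag{4.9}
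$$

**Step 3: the nonlinear terms.** In this step the constants in $\lesssim$ may depend on $\kappa$. Put $\mathcal X=\|u\|\mathcal D_m^{1/2}$. We use
$$\|\nabla^3\ell\|+\|z\|+\|A-A_*\|\lesssim\mathcal D_m^{1/2},\qquad\|\nabla^j\ell\|_{L^\infty}\lesssim\|u\|.$$

For $j=1,2$, the Gagliardo–Nirenberg inequality gives $\|\ell\|_{L^\infty}\lesssim\|\ell\|^{1-\vartheta}\|\nabla^{j+1}\ell\|^\vartheta$ with $\vartheta=\frac d{2(j+1)}$. Since $d\ge2$ and $\|\nabla^{j+1}\ell\|\le\|\ell\|$, we may replace $\vartheta$ by $\frac1{j+1}$. Interpolating $\|\nabla^j\ell\|$ between the same two norms, we get
$$\|\ell\|_{L^\infty}\|\nabla^j\ell\|\lesssim\|u\|\|\nabla^{j+1}\ell\|\qquad(j=1,2).$$
Together with $\|\nabla\ell\|_{L^4}^2\lesssim\|\ell\|_{L^\infty}\|\nabla^2\ell\|$, this yields
$$\|\nabla\ell\|_{L^4}^2+\|\nabla^m(\ell\otimes\ell)\|+\|\nabla^2(\ell\otimes\ell)\|\lesssim\mathcal X .$$
Next,
$$
\begin{aligned}
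\|SA\|&\lesssim\|S\|_{L^\infty}\|A-A_*\|+\|S\|_{L^4}^2\lesssim\mathcal X,\\
\|u\cdot\nabla S\|&\lesssim\|\ell\|_{L^\infty}\|\nabla^2\ell\|+\|z\|\|\nabla^2\ell\|_{L^\infty}\lesssim\mathcal X,\\
\|P_\kappa(u\otimes u-\ell\otimes\ell)\|&\lesssim\|u\otimes u-\ell\otimes\ell\|_{L^1}\lesssim\|u\|\|z\|\lesssim\mathcal X .
\end{aligned}
$$
Consequently $\|\nabla N\|\le\|\nabla^{m-1}N\|\lesssim\mathcal X$.

Since $z$ has only frequencies $|\xi|>\kappa$,
$$|\langle u\cdot\nabla\ell,z\rangle|\lesssim\|\nabla\ell\|_{L^\infty}\|z\|^2+\|\nabla^2(\ell\otimes\ell)\|\|z\|\lesssim\|u\|\mathcal D_m .$$
Finally,
$$|\langle\sigma(z),SA\rangle|+|\langle W(\ell),S(A-A_*)\rangle|\lesssim\|\nabla z\|\|SA\|+\|\nabla\ell\|_{L^4}^2\|A-A_*\|\lesssim\|u\|\mathcal D_m .$$

**Step 4: absorption.** Add $\kappa^{-1}$ times (4.6), equation (4.8), and $\lambda$ times (4.9). Use (4.7), (4.3) and Step 3. With $C$ independent of $\kappa$,
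$$
\begin{aligned}
(E_m-K)'+\mathcal D_m\le{}&(\lambda a-1)\langle\tau,\nabla z\rangle+C_\kappa\|u\|\mathcal D_m\\
&+C\big(\kappa^{m-1}\|\nabla^{m+1}\ell\|+\|\nabla^3\ell\|+\kappa^2I_*^{1/2}\big)I_*^{1/2}.
\end{aligned}
$$
The first term on the right vanishes if $a>0$. If $a=0$, then $I_*=I$, and this term is at most $\frac12\mathcal D_m$.

We have $\|\nabla^3\ell\|\le\|\nabla^{m+1}\ell\|\le(\kappa\mathcal D_m/\mu)^{1/2}$, so the second line is at most $C\kappa^{1/2}\mathcal D_m$. Fix $\kappa$ with $C\kappa^{1/2}\le\frac18$. Then use Lemma 3.1 to choose $t_0$ such that $C_\kappa\|u(t)\|\le\frac18$ for $t\ge t_0$. ∎

From now on $\kappa$ is fixed.

**Corollary 4.2.** *We have $H=o(1/t)$. If $E_0=O(t^{-\alpha})$, then*

$$
\int_t^\infty\mathcal D_0=O(t^{-\alpha}),\qquad H+\|\nabla\ell\|^2=O(t^{-1-\alpha}),\qquad H_*+\|z\|^2+\|\nabla^2\ell\|^2=O(t^{-2-\alpha}). \tag{4.10}
$$

*Proof.* By (2.2), (4.1) and (4.2), $H_*\le C(H+\|S\|^2)$. Hence $E_1\le C\mathcal D_0$. By (4.3), $E_2\le C\mathcal D_1$. So (3.4) gives, for large $t$,
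$$\bar E_m(t)\le\frac Ct\,\bar E_{m-1}(t/2)+Ce^{-t/2}\qquad(m=1,2).$$
Moreover, (4.1) and (4.2) give

$$H=H_*+\langle S,A-A_*\rangle+c_4\|S\|^2+O\big(\|S\|_{L^\infty}\|S\|^2\big), \tag{4.11}$$

so $H\le CE_1$ by (4.3). The claims follow from these bounds, (3.4) and Lemma 3.1. ∎

## 5. Proof of Theorem 1

Part (i) follows from Lemma 3.1 and Corollary 4.2. For $a=0$, (2.4) and (2.2) give $H'\le-4kH$.

Now fix $0<\alpha\le1+d/2$.

### Step 1. Either bound in (1.6) implies $E_0=O(t^{-\alpha})$

We first record a splitting principle. Let $g(t)\ge t^{-\alpha}$, with $t^3g(t)$ nondecreasing. Suppose that there is $C_1$ such that, for each $L\ge1$ and all large $t$,

$$E_0(s)\le C_L\,g(t)+C_1\frac tL\,\mathcal D_0(s)\qquad\text{for a.e. }s\in[t/2,t]. \tag{5.1}$$

Then $\bar E_0=O(g)$. Indeed, for $L\ge128C_1$, (3.4) gives $\bar E_0(t)\le\frac1{16}\bar E_0(t/2)+Cg(t)$. So $y(t)=t^3\bar E_0(t)$ satisfies $y(t)\le\frac12y(t/2)+Ct^3g(t)$. Iterating gives $y(t)\le C+Ct^3g(t)$, which proves the claim.

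If $\|u\|^2=O(t^{-\alpha})$, then (3.5) with $r^2=L/t$ gives (5.1) with $g=t^{-\alpha}$, and we are done.

Suppose instead that $\|v\|^2=O(t^{-\alpha})$. Put $Y(t)=1+\int_0^t\|u\|^2ds$. Since $q\le C(\|u\|^2+\mathcal D_0)$, we have $\int_0^tq\le CY(t)$. Combine (3.5) and (3.2) with $r^2=L/t$, and use $\|A\|^2\le C\mathcal D_0$. This gives (5.1) with the function $g$ in the parentheses below, and hence

$$\bar E_0(t)\le C\big(t^{-\alpha}+t^{-3}Z(t)^2+t^{-1-d/2}Y(t)^2\big). \tag{5.2}$$

Since $Z(t)\le C\sqrt t$ and $Y\ge1$, it follows that $\bar E_0\le C(t^{-\alpha}+t^{-2}Y^2)$.

Let $\gamma=\min(\alpha,3/4)$. By Lemma 3.1, $Y(t)/t\to0$. So for large $t$,
$$Y'\le2\bar E_0\le Ct^{-\gamma}+\frac{Y}{8t}.$$
Integrating $(t^{-1/8}Y)'\le Ct^{-\gamma-1/8}$ gives $Y=O(t^{1-\gamma})$. Therefore
$$\bar E_0=O(t^{-\alpha}+t^{-2\gamma})=O(t^{-\min(\alpha,3/2)}).$$

This settles the case $\alpha\le3/2$. If $\alpha>3/2$, it shows that $Y$ is bounded. By (4.10), $\|A\|=O(t^{-5/4})$, so $Z$ is bounded too. Then (5.2) gives $E_0=O(t^{-\alpha})$.

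### Step 2. Comparison of $u$ and $v$

Assume $E_0=O(t^{-\alpha})$, so that (4.10) holds. Let $\alpha'=\min(\alpha,1)$ and
$$J(t)=P_\kappa\int_0^{t/2}e^{\mu(t-s)\Delta}\mathbb P\operatorname{div}F\,ds .$$
We claim that

$$\|u-v-J\|=O\big(t^{-1-\alpha'/2}\log t\big)+O\big(t^{\frac12-\frac d4-\alpha}\big). \tag{5.3}$$

*High frequencies.* We have $\|(1-P_\kappa)(u-v)\|\le\|z\|+Ce^{-ct}=O(t^{-1-\alpha/2})$.

For the low frequencies we apply $P_\kappa$ to (3.1). On $\{|\xi|\le1\}$, the multiplier $|\xi|^je^{-\mu t|\xi|^2}$ has $L^\infty$ norm at most $C(1+t)^{-j/2}$ and $L^2$ norm at most $C(1+t)^{-j/2-d/4}$.

*Terms linear in $A$.* Since $\mathcal A$ is Lipschitz, (4.3) and (4.10) give
$$\|P_\kappa\operatorname{div}A(t)\|\le\|A-A_*\|+C\|\nabla^2\ell\|=O(t^{-1-\alpha/2}).$$
Splitting at $t/2$, the first integral in (3.1) is therefore bounded by
$$Ct^{-3/2}Z(t)+Ct^{-1-\alpha/2}\int_{t/2}^t\frac{ds}{1+t-s}=O\big(t^{-1-\alpha'/2}\log t\big).$$
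Here we used $\|A(s)\|\le C(1+s)^{-(1+\alpha)/2}$.

*The integral of $F$ over $[t/2,t]$.* Write $F=-\ell\otimes\ell+F_1$. Since $\|\ell\cdot\nabla\ell\|_{L^1}=O(s^{-\alpha-1/2})$, the first part contributes at most
$$Ct^{-\alpha-1/2}\int_{t/2}^t(1+t-s)^{-d/4}ds\le Ct^{\frac12-\frac d4-\alpha}.$$
For $|\xi|\le1$ and $s\in[t/2,t]$,
$$|\hat F_1|\le C\big(\|u\|\|z\|+\|u\|\|A\|+\|\nabla u\|\|A\|\big)\le Ct^{-\alpha-\frac12}+Ct^{-\frac{1+\alpha}2}\|\nabla u(s)\| .$$
The relevant multiplier has $L^2$ norm at most $C(1+t-s)^{-1}$. By Cauchy–Schwarz and $\int_{t/2}^t\|\nabla u\|^2=O(t^{-\alpha})$, the contribution of $F_1$ is $O(t^{-\alpha-1/2}\log t)$. Since $d\le3$, this proves (5.3).

Now $\|J(t)\|\le Ct^{-(d+2)/4}Y(t)=O(\varepsilon_\alpha)$. Both errors in (5.3) are also $O(\varepsilon_\alpha)$. Hence $\|u-v\|=O(\varepsilon_\alpha)$. Since $\varepsilon_\alpha=O(t^{-\alpha/2})$, Steps 1 and 2 together with (4.10) prove (ii).

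### Step 3. Proof of (iv)

We may assume $1<\alpha\le1+d/2$. Both errors in (5.3) are then $o(t^{-(d+2)/4})$, and $q\in L^1(0,\infty)$. For a.e. $s$, the function $\hat F(s,\cdot)$ is continuous, and $\int_0^\infty\hat F(s,0)\,ds=\Lambda$. By dominated convergence, for $\eta\ne0$,
$$\sqrt t\,\hat J(t,\eta/\sqrt t)\longrightarrow \mathrm i\,e^{-\mu|\eta|^2}\Big(\mathrm{Id}-\frac{\eta\otimes\eta}{|\eta|^2}\Big)\Lambda\eta .$$
The left side is bounded by $C|\eta|e^{-\mu|\eta|^2/2}$, so the convergence also holds in $L^2(d\eta)$. Undoing the scaling gives
$$\|J-\mathbb P\operatorname{div}(G_{\mu t}\Lambda)\|=o(t^{-(d+2)/4}).$$

### Step 4. Proof of (iii)

If $\alpha<1+d/2$, then $\varepsilon_\alpha=o(t^{-\alpha/2})$. Together with (ii), this proves the equivalence of the two-sided bounds. It also gives $\|\ell-v\|=o(t^{-\alpha/2})$.

We have $\|\nabla^jv(t)\|\le Ct^{-j/2}\|v(t/2)\|$. By (4.10) and interpolation,
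$$\|\nabla(\ell-v)\|^2\le\|\ell-v\|\,\|\nabla^2(\ell-v)\|=o(t^{-1-\alpha}).$$
By (4.1) and (4.3),
$$
\Big\|\psi-M\big(1+\tfrac a2R\cdot D(v)R\big)\Big\|_{L^2_xL^1_R}\le\sqrt{2H_*}+C\|S\|_{L^\infty}\|S\|+C\|\nabla(\ell-v)\|=o\big(t^{-\frac{1+\alpha}2}\big).
$$
In (4.11), every term on the right except $c_4\|S\|^2=\frac{a^2c_4}8\|\nabla\ell\|^2$ is $o(t^{-1-\alpha})$. Replacing $\ell$ by $v$ gives the formula for $H$.

Finally, suppose $\|v\|^2\asymp t^{-\alpha}$. For a large fixed $L$,
$$ct^{-\alpha}\le\|v(t)\|^2-\|v(Lt)\|^2=2\mu\int_t^{Lt}\|\nabla v\|^2ds\le2\mu Lt\,\|\nabla v(t)\|^2 .$$
Hence $H\asymp t^{-1-\alpha}$ when $a>0$. ∎

## 6. Proof of Corollary 2, and sharpness

If $u_0\in L^1$, then $\hat u_0$ is continuous and $\xi\cdot\hat u_0(\xi)=0$. Hence $\hat u_0(0)=0$, and $\|e^{\mu t\Delta}u_0\|=o(t^{-d/4})$.

Under the hypotheses of (a), $A_0\in L^{d/(d-1)}$. For $d=2$ this follows from (2.2). The heat estimate
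$$\|\nabla e^{\mu t\Delta}A_0\|\le Ct^{-d/4}\|A_0\|_{L^{d/(d-1)}}$$
improves to $o(t^{-d/4})$ by density of $C_c^\infty$. So $\|v\|=o(t^{-d/4})$ and $\|\nabla v\|=o(t^{-d/4-1/2})$. Theorem 1(ii) and (iii) with $\alpha=d/2$ give (a).

Under the hypotheses of (b), $|\hat v(0,\xi)|\le C|\xi|$. Apply Theorem 1(ii) with $\alpha=1+d/2$. ∎

**Example 6.1 (the exponent $1/2$ is optimal in two dimensions).** Let $0<\delta<1$, $\psi_0=M$ and $\hat u_0=\mathrm i\,\xi^\perp|\xi|^{\delta-1}e^{-|\xi|^2}$. The dyadic block of $u_0$ at frequency $2^j\le1$ has $L^1$ norm $O(2^{j\delta})$, so $u_0\in L^1\cap L^2$. We have $\|v\|^2\asymp t^{-1-\delta}$. Thus every weak solution satisfies $\|u\|\asymp t^{-(1+\delta)/2}$.

**Example 6.2 (a condition on $A_0$ is needed in three dimensions).** Let $0<\delta<1/2$ and $\hat g=|\xi|^{\delta-3/2}e^{-|\xi|^2}$. Then $g$ is bounded and lies in every $H^s(\mathbb R^3)$. For small $\epsilon>0$, take
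$$u_0=0,\qquad\psi_0=M\big(1+\epsilon g(x)R_1R_2\big).$$
Then $\psi_0-M\in L^2_x\mathcal L^2$ and $A_0=\epsilon c_4g\,(e_1\otimes e_2+e_2\otimes e_1)$. By scaling,
$$\|P_{t^{-1/2}}v(t)\|\asymp\|v(t)\|\asymp t^{-(1+\delta)/2}.$$
So every admissible solution decays exactly like $t^{-(1+\delta)/2}$, which is slower than $t^{-3/4}$.

For $a=0$, the rate $t^{-3/4}$ fails for every weak solution with these data and $\nabla u\in L^2(0,\infty;L^2)$, admissible or not. Indeed, $\|A\|$ decays exponentially by (2.2) and (2.4). If $\|u\|=O(t^{-3/4})$, then $q\in L^1$, and (3.2) gives $\|P_{t^{-1/2}}v\|=O(t^{-3/4})$, a contradiction.

Consequently, the three-dimensional estimate of [LY1], as restated in [LY2, Theorem 2.4], needs a further hypothesis on $\psi_0$. Corollary 2(a) provides one. We have not used that estimate.

## 7. Proof of Theorem 3

Masmoudi's theorem [M, Theorem 2.1] states that, for $a=1$ and data satisfying (1.2) and (1.7), there is a weak solution with
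$$\tfrac12\|u(t)\|^2+H(t)+\int_0^t(\nu\|\nabla u\|^2+I)\,ds\le\tfrac12\|u_0\|^2+H(0)\qquad\text{for a.e. }t.$$
By (2.4), the left side equals $K(t)+H(0)$ for any weak solution. In particular $K\ge-H(0)$. Since $K$ is lower semicontinuous, Masmoudi's solution satisfies $K(t)\le K(0)$ for all $t$.

We obtain (1.4) by restarting this solution at suitable times.

**Step 1: condition (1.7) propagates.** Work along a trajectory of $X$, as in Proposition 2.2. Let
$$\Sigma(y)=\int_0^t|\nabla u(s,X(s,y))|^2ds,$$
which belongs to $L^1(\mathbb R^3)$. We have $b\cdot\nabla_R\log f\le\frac14|\nabla u|^2$, so (2.5) gives $h\le h_0+\Sigma$ on $[0,t]$.

Apply (2.3) with $\theta=\theta_n$. Use $0\le(\theta_n'+\theta_n'')(s)\le2(1+s_+)$ and $\int_B\psi\log_+f\le h+1$, and let $n\to\infty$. This gives
$$\int_B\psi(\log_+f)^2\,dR\le Q_0+C\Sigma(1+h_0+\Sigma).$$
For $0\le f\le1$ we have $f\log^2f\le2(f\log f-f+1)$, so $\int_{\{f\le1\}}\psi\log^2f\le2h$. Hence $Q=\int_B\psi\log^2f\,dR$ satisfies
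$$Q\le Q_0+C(h_0+\Sigma)+C(h_0+\Sigma)^2 .$$

The function $\omega(Q)=Q/(1+\sqrt Q)$ is increasing and subadditive, and $\omega(Q)\le\min(Q,\sqrt Q)$. Therefore $\omega(Q)\le\omega(Q_0)+C(h_0+\Sigma)$, which is integrable in $y$. Thus $(u(t),\psi(t))$ satisfies (1.2) and (1.7) for every $t$.

**Step 2: restarting.** Suppose the solution has been built on $[0,n]$, where $n\ge0$ is an integer. Put $s_0=n$.

Given $s_j<n+1$, continue from time $s_j$ with a Masmoudi solution. Let $s_{j+1}$ be the first time in $[s_j,n+1]$ at which
$$K\le K(s_j)-e^{-n-1}.$$
If there is no such time, let $s_{j+1}=n+1$. By lower semicontinuity, $s_{j+1}$ is well defined and $s_{j+1}>s_j$.

The concatenation is a weak solution, because $u$ and the moments of $\psi$ are weakly continuous in time. Since $K\ge-H(0)$, we reach $n+1$ after finitely many steps. By induction we obtain a global weak solution.

On each piece, $K$ never exceeds its value at the left endpoint. So $K(t)\le K(s_j)$ for all $t\ge s_j$. If $s\in[s_j,s_{j+1})\subset[n,n+1)$ and $t\ge s$, then
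$$K(t)\le K(s_j)<K(s)+e^{-n-1}\le K(s)+e^{-s}.$$
This is (1.4). ∎
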